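\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\Wu}{\mathrm{Wu}}

\title[Determinantal smoothings]{On the monodromy and the diffeomorphism type of determinantal smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

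\begin{document}

\begin{abstract}
Zach showed that the cohomology of a determinantal smoothing contains the truncated cohomology of a Grassmannian, with a quotient in the middle degree. We characterize both the subring and the quotient. The subring is the ring of monodromy invariants, up to an explicit contribution of ordinary double points in odd dimensions. The quotient is dual to the lattice of vanishing cycles. Under a bound on the rank of the linear part of the defining matrix, we determine all vanishing cycles and the integral monodromy group. In dimensions at least three, the intersection form and the Grassmannian classes, supplemented in some cases by a quadratic form, determine the smoothing up to diffeomorphism. After passing to a small resolution, the results also hold for essentially isolated singularities which are not smoothable.
\end{abstract}

\maketitle
\tableofcontents

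\section{Introduction and results}

This paper is concerned with the part of the vanishing cohomology of a determinantal singularity which is not accounted for by characteristic classes. For isolated complete intersections, the middle homology of the Milnor fiber is described by vanishing cycles and their monodromy group \cite{Loo,Ebe,Jan}. We develop such a description for determinantal singularities.

Let $2\le s\le m\le n$ and let $M_{m,n}^s\subset\CC^{m\times n}$ be the variety of matrices of rank $<s$. Throughout,
\[
A\colon(\CC^p,0)\to(\CC^{m\times n},0)
\]
is a holomorphic germ which is transverse to the rank strata of $M_{m,n}^s$ outside the origin. Then $X_A^s=A^{-1}(M_{m,n}^s)$ is an \emph{essentially isolated determinantal singularity} (EIDS) of type $(m,n,s)$, see \cite{EGZ,FKZ2}. We put
\[
r=s-1,\qquad k=m-r,\qquad G=\Grass(r,m),\qquad g=\dim G=rk,
\]
and we assume that $d=\dim X_A^s=p-k(n-r)$ is positive. (Co)homology has integer coefficients unless stated otherwise.

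For a perturbation $A_t$ of $A=A_0$ on a Milnor ball $B$, the \emph{Tjurina transform} is
\[
Y_t=\{(x,W)\in B\times G:\ \im A_t(x)\subset W\}.
\]
For general $t$ this is a manifold, which we denote by $Y$, with a projection $\gamma\colon Y\to G$. It is a small resolution of the essential smoothing $M_A^s=B\cap A_t^{-1}(M_{m,n}^s)$, so $H^\bullet(Y)$ is the intersection cohomology of $M_A^s$. In the smoothable case $p<(k+1)(n-r+1)$ one simply has
\[
Y=M_A^s,
\]
and the tautological quotient bundle $\mathcal Q$ on $G$ pulls back to the cokernel $E$ of $A_t$.

For smoothable singularities, Zach \cite[Theorem 1.1]{Zach} proved that $H^{\le d}(G)$ embeds into $H^\bullet(M_A^s)$ as the algebra generated by the Segre classes of $E$, and that the quotient is concentrated in degree $d$. The quotient is accessible there through its rank, by way of the Euler characteristic. Our first result identifies the subring and the quotient.

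Let $\mathcal D$ be the \emph{discriminant}, by which we mean the set of parameters $t$ in a versal unfolding for which $Y_t$ is not smooth of dimension $d$. Let $\Gamma$ be the monodromy group of the family $Y_t$ over its complement. Removing a further analytic subset, such as the parameters for which $A_t$ fails to be transverse, does not change $\Gamma$. We write $\Delta\subset H_d(Y)$ for the set of vanishing cycles and $V$ for their span. Finally, let $\nu$ be the number of ordinary double points of $Y_0$, and let
\[
\Sigma=\{[\xi]\in\PP(\CC^{n\times m}):\ \rank\xi\le k,\ \tr(\xi\cdot d_0A)=0\}.
\]
This variety depends only on the linear part of $A$.

\begin{theorem}\label{thm:inv}
The following hold for every EIDS.
\begin{enumerate}[(1)]
\item There is an exact sequence of free abelian groups
\[
0\to H^{\le d}(G)\xrightarrow{\gamma^*}H^\bullet(Y)\to\Hom(V,\ZZ)\to0
\]
with the last term in degree $d$. One has $V=0$ if and only if $\Sigma=\emptyset$.
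\item The irreducible components of $\mathcal D$ correspond bijectively to the connected components of $\Sigma$.
\item The monodromy invariants are $H^\bullet(Y)^\Gamma=H^{\le d}(G)\oplus\ZZ^{\nu'}$, with the second summand in degree $d$ and
\[
\nu'=\begin{cases}
0&\text{if $d$ is even or $d<2g-1$,}\\
\max(\nu-1,0)&\text{if $d=2g-1$,}\\
\nu&\text{if $d$ is odd and $d>2g-1$.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

Next we determine the monodromy on the quotient. The intersection form gives a map $j\colon V\to V^*=\Hom(V,\ZZ)$. For even $d$ put $\varepsilon=(-1)^{d/2}$. Let $O^\#_\varepsilon(V)$ be the group of isometries which act trivially on $V^*/jV$ and have real spinor norm one, the spinor norm being normalized to be one on reflections in vectors of square $2\varepsilon$.

For odd $d$ let $Sp^\#(V)$ be the group of isometries acting trivially on $V^*/jV$, and let $\Wu_{d+1}\in H^{d+1}(G;\ZZ/2)$ be the Wu class of the virtual bundle $TG-\mathcal Q^{\oplus n}$. We show in Proposition \ref{prp:wu} that $\Wu_{d+1}$ vanishes if and only if there is a function $q\colon V\to\ZZ/2$, necessarily unique, with
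\begin{equation}\label{eq:q}
q(v+v')=q(v)+q(v')+\langle v,v'\rangle,\qquad q|_\Delta=1.
\end{equation}

\begin{theorem}\label{thm:mon}
Suppose that
\begin{equation}\label{eq:rank}
\rank d_0A\le k(n+r)-3,
\end{equation}
which is automatic when $d\le 2g-3$. If $m=n=3$, suppose also $d\ge3$. Then $\Delta$ is a single $\Gamma$-orbit. It consists exactly of those $v\in V$ with $\langle v,V\rangle=\ZZ$ which satisfy
\begin{enumerate}[(a)]
\item $\langle v,v\rangle=2\varepsilon$, if $d$ is even;
\item $q(v)=1$, if $d$ is odd and $\Wu_{d+1}=0$;
\item no further condition, if $d$ is odd and $\Wu_{d+1}\ne0$.
\end{enumerate}
For even $d$, the lattice $V$ contains two orthogonal hyperbolic planes and $\Gamma$ acts on it as the full group $O^\#_\varepsilon(V)$. For odd $d$, the group $\Gamma$ is generated by the transvections in these vectors and has finite index in $Sp^\#(V)$.
\end{theorem}

The bound (\ref{eq:rank}) cannot be raised for any type with $m\ge3$. For a general linear germ of rank $k(n+r)-2$, the lattice $V$ is semidefinite (Remark \ref{rem:sharp}).

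The third result says that these cohomological data recover the manifold.

\begin{theorem}\label{thm:diff}
Let $A$ and $\tilde A$ define EIDS of the same type and the same dimension $d\ge3$. An isomorphism $\theta\colon H_d(Y)\to H_d(\tilde Y)$ is induced by an orientation preserving diffeomorphism $h\colon Y\to\tilde Y$ with $\tilde\gamma\circ h\simeq\gamma$ if and only if
\begin{enumerate}[(i)]
\item $\theta$ preserves the intersection forms and $\tilde\gamma_*\theta=\gamma_*$, and
\item $\theta$ preserves $q$, in case $d$ is odd, $d\ne3,7$ and $\Wu_{d+1}=0$.
\end{enumerate}
\end{theorem}

By the Hilbert--Burch theorem, a Cohen--Macaulay germ of codimension $2$ and Cohen--Macaulay type $m\ge2$ is determinantal of type $(m,m+1,m)$. For isolated threefold singularities of this kind, \cite[Corollary 1.2]{Zach} states that $H^2$ of the smoothing is generated by the canonical class. We obtain the following.

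\begin{corollary}\label{cor:cm2}
Let $M$ be the smoothing of an isolated Cohen--Macaulay singularity of codimension $2$, dimension $d\le3$ and type $m\ge2$.
\begin{enumerate}[(1)]
\item If $d=1$ and $m\ge3$, every $v\in H_1(M)$ with $\langle v,H_1(M)\rangle=\ZZ$ is a vanishing cycle.
\item If $d=2$, the invariant classes in $H^2(M)$ are the multiples of the canonical class $K$. For $m\ge4$, the vanishing cycles are the $v\in K^\perp$ with $\langle v,v\rangle=-2$ and $\langle v,K^\perp\rangle=\ZZ$.
\item If $d=3$, the diffeomorphism type of $M$ is determined by the intersection form on $H_3(M)$ alone, independently of $m$.
\end{enumerate}
\end{corollary}

All four statements are proved in the last section.

\begin{remark}
The Tjurina transform was used to study vanishing topology by Fr\"uhbis-Kr\"uger and Zach \cite{FKZ1}, and its contribution to the discriminant was singled out in \cite{FK}. Goryunov \cite{Gor} studied vanishing cycles and monodromy for the singular Milnor fibers of square matrices.

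Theorem \ref{thm:mon} relies on the theory of vanishing lattices of Ebeling \cite{Ebe} and Janssen \cite{Jan}. As in their work and in Beauville's \cite{Bea}, it is applied by exhibiting one sufficiently singular fiber. The Wu class criterion is modelled on the results of Wood \cite{Wood} and Browder \cite{Bro} for projective complete intersections. The proof of Theorem \ref{thm:diff} follows the methods of Wall \cite{Wall1,Wall2}.

We do not determine $\Gamma$ when (\ref{eq:rank}) fails or when $m=n=3$ and $d\le2$. We make no claim about diffeomorphism types of surfaces.
\end{remark}

\section{The family of Tjurina transforms}

\subsection{Definitions}\label{sec:def}

Let $\TT$ be the vector space of $m\times n$-matrices of polynomials of bounded degree, the bound being at least $3$. Put $N=\dim\TT$ and $A_t=A+t$ for $t\in\TT$. If the bound is large, this unfolding is versal, cf.\ \cite{FKZ2}.

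The space $Y_t$ is the zero locus of a section of $\mathcal E=\Hom(\CC^n,\mathcal Q)$ on $B\times G$. At $(x,W)\in Y_t$, with $\varphi=A_t(x)$, the differential of this section is
\begin{equation}\label{eq:diff}
\CC^p\oplus\Hom(W,\CC^m/W)\to\mathcal E_W,\qquad(v,h)\mapsto d_xA_t(v)-h\varphi .
\end{equation}
The trace identifies $\mathcal E_W^\vee$ with $\Hom(\CC^m/W,\CC^n)$, and an element $\xi$ annihilates the image of (\ref{eq:diff}) if and only if
\begin{equation}\label{eq:crit}
\varphi\xi=0,\qquad\tr(\xi\cdot d_xA_t)=0.
\end{equation}
The \emph{critical space} $C\subset B\times\PP(\mathcal E^\vee)\times\TT$ is defined by $(x,W)\in Y_t$ and (\ref{eq:crit}).

At a point of $C$ we have $\varphi\xi=0$ and $\xi\varphi=0$, so $\xi$ is conormal to the rank stratum through $\varphi$. For $t=0$ this forces $x=0$. The central fiber of $C$ is therefore
\[
C_0=\{(W,[\xi]):\ [\xi]\in\Sigma,\ W\subset\ker\xi\}.
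\]
Its projections to $\Sigma$ and to $G$ have connected fibers. Hence the connected components $\Sigma_i$, $i\ge1$, of $\Sigma$ correspond to those of $C_0$ and to those of the image of $C_0$ in $Y_0$.

We now fix representatives. We use the standard fact that the zero set of a non-negative analytic function on a compact semianalytic set is a deformation retract of all small sublevel sets. Take for $B$ a small closed ball. Choose disjoint closed neighborhoods $U_i\subset B\times G$ of the components of the image of $C_0$, with boundaries transverse to $Y_0$. At the ordinary double points we take Milnor balls.

The subfamily over the constant matrices has a smooth total space. By Sard's theorem, the line spanned by a general constant matrix $\varphi_0$ is therefore not contained in $\mathcal D$. Write $\TT=\CC\varphi_0\oplus\TT'$ and $t=(u,w)$. Let $T=D\times T'$, where $D$ is a small disc and $T'$ is a much smaller ball, and let
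\[
F\colon\mathcal Y\to T
\]
be the family of the $Y_t$. Then $\mathcal Y$ is smooth, $F$ is a submersion along $\partial B$ and the $\partial U_i$, and $\mathcal D$ misses $\partial D\times T'$. Moreover, the inclusions $G\subset Y_0\subset\mathcal Y$ and $C_0\subset C|_T$ are homotopy equivalences. From now on $C$ is restricted to $T$. It is proper over $T$, with image $\mathcal D$.

\subsection{The critical space}

Call a point of $C$ \emph{nodal} if $Y_t$ has an ordinary double point at $(x,W)$. The points of $C$ over $t$ are the singular points of the hypersurface $\tr(\xi A_t(x))=0$ in $B\times\PP(\mathcal E^\vee)$. The Hessian of this equation is a bordered Hessian. It is nondegenerate if and only if (\ref{eq:diff}) has corank one and the $\xi$-component of the second derivative is nondegenerate on the kernel of (\ref{eq:diff}). This says that the point is nodal. In particular, the non-nodal locus in $C$ is locally defined by one equation.

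Where $\rank\varphi=r$, choose bases with $\varphi=\one_r\oplus0$. Then $Y_t$ is locally isomorphic to the zero set of the Schur complement
\[
\Phi_t\colon(\CC^p,x)\to\CC^{k\times(n-r)}
\]
of the upper left block of $A_t$. Changing the lower right block of $t$ alters the $3$-jet of $\Phi_t$ at $x$ in an arbitrary way.

\begin{lemma}\label{lem:crit}
The space $C$ is normal of pure dimension $N-1$. The locus where $\rank\varphi=r-i$ and $\rank\xi=k-l$ has codimension
\begin{equation}\label{eq:codim}
(i+l)(n-m)+i^2+il+l^2 .
\end{equation}
Outside a subset of dimension $\le N-2$, every $t\in\mathcal D$ has exactly one preimage in $C$, and this preimage is nodal.
\end{lemma}

\begin{proof}
Consider the scheme of pairs $(\varphi,\xi)\in\CC^{r\times n}\times\CC^{n\times k}$ with $\varphi\xi=0$. The pairs of ranks $r-i$ and $k-l$ form a manifold of dimension
\[
(k-l)(n+l)+(r-i)(n-k+l+i),
\]
which is $mn-g$ minus (\ref{eq:codim}). So the $g$ equations define a complete intersection. They are submersive where $i=0$ or $l=0$. The singular locus thus has codimension at least $3$, and the scheme is normal.

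Letting $W$ vary, we get a normal variety $\mathcal N$ of triples $(W,\varphi,[\xi])$, of dimension $mn-1$. The $1$-jet of $A_t$ at $x$ is a surjective affine function of $t$. Hence $C$ is, over the interior of $T$, open in an affine bundle of rank $N-mn-p$ over $B\times\mathcal N$. This proves the first two assertions.

The locus $\rank\varphi=r$ is dense in $C$. In an affine fiber over this locus, the $2$-jet of $\Phi_t$ is subject only to $\Phi_t(x)=0$ and the vanishing of the $\xi$-component of $d_x\Phi_t$. A general such jet defines an ordinary double point, so nodal points of rank $r$ are dense. At such a point, $x$ and $t$ determine $W$ and $[\xi]$. Finally, cubic polynomials interpolate arbitrary $1$-jets at two distinct points. Thus the pairs of points of $C$ with the same $t$ and different $x$ form a set of dimension at most $N-2$.
\end{proof}

\subsection{A Lefschetz pencil}

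We use a variant of the Morse theoretic argument of Andreotti and Frankel.

\begin{lemma}\label{lem:morse}
Let $f\colon Z\to\CC^a$ be a holomorphic map on a manifold. Suppose that the complex space
\[
\Lambda(f)=\{(z,\eta)\in Z\times(\CC^a)^\vee:\ \eta\ne0,\ \eta\circ d_zf=0\}
\]
is smooth of dimension $a$ outside an analytic subset of dimension $<a$. Then for almost all $w\in\CC^a$, the critical points of $|f-w|^2$ outside $f^{-1}(w)$ are nondegenerate. Their indices are at least $\dim Z-a+1$ and at most $\dim Z$.
\end{lemma}

\begin{proof}
We have $\partial|f-w|^2=\eta\circ df$ with $\eta=\overline{f-w}$, and $(z,w)\mapsto(z,\eta)$ is a diffeomorphism. So, for $\eta\neq0$, this family of sections of $T^*Z$ is transverse to zero outside a set of real dimension $<2a$. The first claim follows from Sard's theorem.

The upper bound holds because $|f-w|^2$ is plurisubharmonic. At a critical point, $\ker d_zf$ has complex dimension at least $\dim Z-a+1$, and the Hessian restricts on it to the real part of a complex quadratic form. The Hessian is therefore negative semidefinite on a real subspace of dimension $\dim Z-a+1$. Since it is nondegenerate, the lower bound follows.
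\end{proof}

Let $F'\colon\mathcal Y\to T'$ be the second component of $F$. Put $Y'=F'^{-1}(w)$ for a general $w$ close to $0$. We take $Y=Y_{(u_0,w)}$, where $u_0\in\partial D$ is real and positive. By Lemma \ref{lem:crit} and Sard's theorem, $u\colon Y'\to D$ is a Lefschetz fibration. Up to homotopy, $Y'$ therefore arises from $Y$ by attaching $(d+1)$-dimensional thimbles $\tau_1,\dots,\tau_\mu$ along vanishing spheres $\delta_1,\dots,\delta_\mu$.

Since $\mathcal D\to T'$ is finite, the loops in $(D\times\{w\})\setminus\mathcal D$ generate $\pi_1(T\setminus\mathcal D)$. Thus $\Gamma$ is generated by the Picard--Lefschetz transformations $v\mapsto v\pm\langle v,\delta_i\rangle\delta_i$, cf.\ \cite[Chapter 7]{Loo}.

\begin{proposition}\label{prp:conn}
\begin{enumerate}[(1)]
\item $Y$ has a handle decomposition with handles of index $\le d$.
\item The map $Y'\to G$ is $(d+1)$-connected, and $\gamma\colon Y\to G$ is $d$-connected.
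\item The group $H_\bullet(Y)$ is free, and $V=\ker(\gamma_*\colon H_d(Y)\to H_d(G))$ is generated by $\delta_1,\dots,\delta_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\pi\colon Y_t\to\CC^p$ be the projection, for $t\notin\mathcal D$. By (\ref{eq:diff}), the cokernel sheaf of $d\pi$ is the cokernel of $h\mapsto h\varphi$. So $\Lambda(\pi)$ is the space of all $(x,W,\xi)$ with $(x,W)\in Y_t$, $\xi\ne0$ and $\varphi\xi=0$. As $t$ varies, these spaces form a reduced space of dimension $N+p$, by the proof of Lemma \ref{lem:crit}. By Sard's theorem, Lemma \ref{lem:morse} applies to $\pi$ for general $t$. The squared distance from a general point near $0\in\CC^p$ gives the handle decomposition.

(2) Similarly, the cokernel sheaf of $dF$ is the cokernel of (\ref{eq:diff}). Hence $\Lambda(F)$ is the punctured cone over $C$, where $\xi$ corresponds to the covector $\dot t\mapsto\tr(\xi\,\dot t(x))$. The space $\Lambda(F')$ is cut out of it by $\tr(\xi\varphi_0)=0$. By Bertini's theorem on $\mathcal N$, it is generically smooth of pure dimension $N-1$.

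By Lemma \ref{lem:morse}, the critical points of $|F'-w|^2$ outside $Y'$ are nondegenerate of index at least $d+2$. Moving the center of $T'$ to $w$ changes $\mathcal Y$ only by an isotopy. The map $F'$ is a submersion on the boundary faces given by $\partial B$ and $\partial D$ and on their intersection, so there is a gradient-like vector field tangent to these faces. Thus $\mathcal Y\simeq G$ arises from $Y'$ by attaching cells of dimension $\ge d+2$. This proves the claim for $Y'$, and the claim for $Y$ follows.

(3) By (1), $H_i(Y)$ vanishes for $i>d$ and is free for $i=d$. By (2), it equals $H_i(G)$ for $i<d$, and $H_d(G)=H_d(Y')=H_d(Y)/\langle\delta_1,\dots,\delta_\mu\rangle$. Every vanishing cycle bounds in $\mathcal Y$ and hence lies in $\ker\gamma_*$.
\end{proof}

\section{The lattice of vanishing cycles}

\subsection{Components of the discriminant}

Let $C_i$ be the connected component of $C$ which corresponds to $\Sigma_i$, and let $\mathcal D_i\subset T$ be its image. Let $\Delta_i$ be the set of cycles which vanish at nodal points of $C_i$. We call $\Sigma_i$ \emph{nodal} if it comes from an ordinary double point of $Y_0$.

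\begin{proposition}\label{prp:comp}
The $\mathcal D_i$ are distinct irreducible hypersurfaces. Each $\Delta_i$ is a single $\Gamma$-orbit up to sign, and $\Delta_i\perp\Delta_l$ for $i\ne l$. If $\rank d_0A\le k(n+r)-2$, then $\Sigma$ is nonempty and connected.
\end{proposition}

\begin{proof}
The space $C_i$ is connected and normal, hence irreducible. The first claim now follows from Lemma \ref{lem:crit}. Any two meridians of an irreducible hypersurface are conjugate, and so are the associated vanishing cycles, up to sign. Parallel transport can be chosen to preserve the $U_i$, so the elements of $\Delta_i$ and their thimbles are supported in $U_i$. This gives the orthogonality.

Finally, $\Sigma$ is the intersection of an irreducible projective variety of dimension $k(n+r)-1$ with a linear space of codimension $\rank d_0A$. Such an intersection is nonempty and connected when the codimension is smaller than the dimension \cite[Theorem 2.1]{FL}.
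\end{proof}

\begin{lemma}\label{lem:cusp}
Suppose that $n>m$ or $d+1\ge2k$. If $\Sigma_i$ is not nodal, then $\Delta_i$ contains two cycles with intersection number $1$.
\end{lemma}

\begin{proof}
The non-nodal locus $H\subset C_i$ is nonempty and locally defined by one equation, so it has codimension one. We claim that $\rank\varphi=r$ at its general points. By (\ref{eq:codim}) it suffices to treat the case $n=m$, and to show that nodal points are dense in the locus where $\rank\varphi=r-1$ and $\rank\xi=k$.

Fix such $x,W,\varphi,\xi$. Write $A_t=\binom{P}{R}$ with respect to a splitting $\CC^m=W\oplus\CC^k$, so that $Y_t$ is given by $R-hP=0$. We vary the derivatives of $P$ and $R$ at $x$, subject to $\tr(\xi\, d_xR)=0$. The space $K_0=\{h:h\varphi=0\}$ has dimension $k\le d+1$. Hence (\ref{eq:diff}) has corank one for general $d_xR$. Its kernel $K$ then has dimension $d+1$ and meets $\{v=0\}$ in $K_0$. The relevant quadratic form on $K$ is
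\[
\tfrac12\tr\big(\xi\,d_x^2R(v,v)\big)-\tr\big(h\,d_xP(v)\,\xi\big).
\]
Since $\xi$ is injective, every quadratic form on $K$ which vanishes on $K_0$ occurs. As $2\dim K_0\le\dim K$, the general one is nondegenerate. This proves the claim.

Where $\rank\varphi=r$, the condition that $d_x\Phi_t$ has corank $\ge2$ is of codimension $d+2$ in $C$. So $H$ contains a point of rank $r$ at which $Y_t$ has a hypersurface singularity with degenerate Hessian. A small change of the quadratic and cubic terms of $\Phi_t$ at $x$ turns it into an $A_2$-singularity, without leaving $C_i$. Its two vanishing cycles have the required property.
\end{proof}

\subsection{The quadratic form}

\begin{proposition}\label{prp:wu}
Let $d$ be odd. A function $q$ satisfying (\ref{eq:q}) exists if and only if $\Wu_{d+1}=0$.
\end{proposition}

\begin{proof}
We have an exact sequence
\[
0\to H_{d+1}(Y')\to\bigoplus_i\ZZ\tau_i\to V\to0,\qquad\tau_i\mapsto\delta_i .
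\]
On the middle term put
\begin{equation}\label{eq:qhat}
\hat q\Big(\sum a_i\tau_i\Big)=\sum_ia_i^2+\sum_{i<l}a_ia_l\langle\delta_i,\delta_l\rangle\pmod 2 .
\end{equation}
If $q$ exists, it pulls back to $\hat q$. Conversely, suppose that $\hat q$ descends to $V$. The resulting function is invariant under the transvections in the $\delta_i$, hence under $\Gamma$, and so it equals $1$ on all of $\Delta$. Thus $q$ exists if and only if $\hat q$ vanishes on $H_{d+1}(Y')$.

A class $z\in H_{d+1}(Y')$ is represented by $\sum a_i\tau_i$ plus a chain in $Y$. Push the base point along $\partial D$, together with the vanishing paths. Each path meets its displaced copy only at the critical value, where the two thimbles intersect transversally in one point. Each pair $i<l$ produces one crossing of an old path with a new one, which contributes $\pm a_ia_l\langle\delta_i,\delta_l\rangle$. Hence $\hat q(z)\equiv z\cdot z\pmod2$.

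By Wu's formula, this is the value on $z$ of the Wu class of $Y'$. The bundle $TY'$ is stably the pullback of $TG-\mathcal E$, and $H_{d+1}(Y')\to H_{d+1}(G)$ is onto by Proposition \ref{prp:conn}. The assertion follows.
\end{proof}

\subsection{The theorems of Ebeling and Janssen}

Let $L$ be a lattice with a possibly degenerate skew-symmetric or even symmetric form. Let $\Omega\subset L$ be a subset, consisting of vectors of square $2\varepsilon$ in the symmetric case. Let $\Gamma_\Omega$ be the group generated by the associated transvections or reflections. The pair $(L,\Omega)$ is a \emph{vanishing lattice} if $\Omega$ generates $L$, is a single $\Gamma_\Omega$-orbit, and contains two vectors with product $1$.

\begin{theorem}[{Ebeling \cite[Sections 5.3 and 5.5]{Ebe}}]\label{thm:ebe}
Call a symmetric vanishing lattice \emph{complete} if it contains, as a vanishing sublattice, the orthogonal sum of $\varepsilon A_2$ and two hyperbolic planes. In that case
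\[
\Gamma_\Omega=O^\#_\varepsilon(L),\qquad\Omega=\{v\in L:\langle v,v\rangle=2\varepsilon,\ \langle v,L\rangle=\ZZ\}.
\]
In even dimensions, the Milnor lattices of the fourteen exceptional unimodal singularities, among them $Q_{10}$ and $U_{12}$, are nondegenerate and complete.
\end{theorem}

The sublattice in question has discriminant $\pm3$, so it is primitive in any lattice containing it.

\begin{theorem}[{Janssen \cite[Theorems 2.5, 2.9 and Sections 3, 4]{Jan}}]\label{thm:jan}
For a skew-symmetric vanishing lattice, $\Gamma_\Omega$ has finite index in $Sp^\#(L)$. Suppose that $\Omega$ contains six vectors with intersection diagram $E_6$. If there is a quadratic refinement $q\colon L\to\ZZ/2$ of the form with $q|_\Omega=1$, then
\[
\Omega=\{v\in L:\langle v,L\rangle=\ZZ,\ q(v)=1\}.
\]
Otherwise $\Omega=\{v\in L:\langle v,L\rangle=\ZZ\}$.
\end{theorem}

\section{Polynomial models}

To apply these theorems, we have to find the Dynkin diagrams of $E_6$, $Q_{10}$ or $U_{12}$ among the vanishing cycles of $A$. We first produce these singularities from matrices of low degree, and then transfer the cycles to $A$. Put $\kappa=\dim\ker d_0A$. Then (\ref{eq:rank}) reads
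\begin{equation}\label{eq:range}
d\le2g-3+\kappa .
\end{equation}

\subsection{Definition and examples}

A \emph{model} of format $(r,k,n)$ and dimension $d$ consists of a matrix $\xi\in\CC^{(n-r)\times k}$ of rank $k$ and an $m\times n$-matrix
\[
P=\begin{pmatrix}\one_r-a&b\\c&e\end{pmatrix}
\]
of polynomials in $d+1$ \emph{principal} and $k(n-r)-1$ \emph{auxiliary} variables. We require the following.
\begin{itemize}
\item The blocks $a,b,c,e$ are linear, except for quadratic terms in some of the principal variables. These are called the \emph{quadratic variables}.
\item The linear part of $e$ involves only the auxiliary variables, and identifies their space with the hyperplane $\tr(\xi e)=0$.
\end{itemize}
Fix $e_0\in\CC^{k\times(n-r)}$ with $\tr(\xi e_0)=1$, and regard it also as the matrix $0_r\oplus e_0$. Near the origin, $P+ue_0$ has rank $r$ if and only if
\begin{equation}\label{eq:schur}
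c(\one-a)^{-1}b-e=ue_0 .
\end{equation}
These equations express $u$ and the auxiliary variables as functions of order $\ge2$ in the principal variables. We call $f=u$ the \emph{function of the model}.

Give the variables $x,y$ the weights $\frac13,\frac14$. We say that a model is of \emph{class} $E_6$, $Q_{10}$ or $U_{12}$ if, in suitable coordinates, $f$ is the sum of
\[
x^3\pm y^4,\qquad x^3\pm y^4+yz^2\ \ (\mathrm{wt}\,z=\tfrac38),\qquad x^3\pm y^4\pm xz^2\ \ (\mathrm{wt}\,z=\tfrac13),
\]
respectively, a nondegenerate quadratic form in the remaining variables (of weight $\frac12$), and terms of weight $>1$. Then $f$ is a singularity of the named type.

In the following examples, $\xi=\binom{\one_k}{0}$ and $e_0$ is the elementary matrix with entry $1$ at position $(1,1)$. Unless stated otherwise, $a=0$ and $e=(e_{il})$ is the generic matrix with $e_{11}+\dots+e_{kk}=0$. Dots stand for terms of higher weight.

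\medskip
\noindent(M1) \emph{Format $(3,1,4)$, $d=2$, class $Q_{10}$.} Take
\[
c=(x,y,z),\qquad a=\begin{pmatrix}0&-x&0\\-z&0&y\\y+z&0&0\end{pmatrix},\qquad b=\begin{pmatrix}y\\-x\\0\end{pmatrix}.
\]
Then $cb=0$, $cab=x^3+yz^2$ and $ca^2b=y^4+\cdots$.

\medskip
\noindent(M2) \emph{Format $(1,3,4)$, $d=2$, class $Q_{10}$.} Take
\[
b=(x,y,z),\qquad c=(y-e_{21},\ -x-e_{13}+e_{32},\ e_{12}+e_{13})^T .
\]
By (\ref{eq:schur}), $e_{il}=c_ib_l$ for $i\ne l$. So $c$ is the vector $(\one-a)^{-1}b$ formed with the data of (M1), and $f=bc$ is the same function as there.

\medskip
\noindent(M3) \emph{Format $(2,2,4)$, $d=2,3,4$, class $U_{12}$.} For $d=2$ take
\[
c=\begin{pmatrix}0&y-z\\y-x&0\end{pmatrix},\quad a=\begin{pmatrix}0&-x\\x+e_{12}&0\end{pmatrix},\quad b=\begin{pmatrix}y+z&0\\0&y+x\end{pmatrix}.
\]
Since $a^2$ is scalar, $f$ equals $\tr(cb)+\tr(cab)$ up to a unit. Here $\tr(cb)=0$, $e_{12}=y^2+\cdots$ and
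\[
\tr(cab)=x^3-xz^2+e_{12}(y^2-z^2).
\]
The pairs $(b,c)$ above fill a $3$-dimensional isotropic subspace $I$ for the nondegenerate form $\tr(cb)$ on $\CC^8$. So $I^\perp$ contains nondegenerate subspaces of dimension $1$ and $2$. For $d=3,4$ add to $(b,c)$ the generic element of such a subspace. Then $\tr(cb)$ is nondegenerate in the new variables, and the new terms of $\tr(cab)$ have weight at least $\frac13+\frac12+\frac14>1$.

\medskip
\noindent(M4) \emph{Format $(2,1,4)$, $d=1$, class $E_6$.} Take
\[
c=(x,y),\qquad a=\begin{pmatrix}0&-x\\e_{12}&0\end{pmatrix},\qquad b=\begin{pmatrix}y&0\\-x&y\end{pmatrix}.
\]
Then $e_{12}=y^2+\cdots$ and $f=x^3+y^2e_{12}+\cdots$.

\medskip
\noindent(M5) \emph{Format $(1,2,4)$, $d=1$, class $E_6$.} Take $c=(x,y)^T$ and $b=(y-e_{12},\,e_{23}-x,\,e_{21})$. Then $f=-xe_{12}+ye_{23}$, with $e_{12}=-x^2+\cdots$ and $e_{23}=y^3+\cdots$.

\medskip
\noindent(M6) \emph{Format $(1,1,2)$, $d=2$, class $U_{12}$, three quadratic variables.} Take $b=x+y^2$, $c=x-y^2+x^2+z^2$ and $e=x^2$. Then $f=x^3+xz^2-y^4+\cdots$.

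\medskip
\noindent(M7) \emph{Format $(1,2,3)$, $d=1$.} Take $b=(x,y)$ and $c=(e_{21}-y,\,x+y)^T$. Then $f=y^2+x^3+x^2y$ is an $A_2$-singularity.

\subsection{Operations on models}

The first four operations preserve the class.

\begin{enumerate}[(S1)]
\item \emph{From $(r,k,n)$ to $(r,k,n+1)$.} Append a zero column to $b$, a column of new auxiliary variables to $e$, and a zero row to $\xi$. This does not change $f$.
\item \emph{From $(r,k,n)$ to $(r+1,k,n+1)$, raising $d$ by any $l$ with $0\le l\le2k$.} Border $a$ by zeros. Append a row $b'$ to $b$ and a column $c'$ to $c$, both linear in $l$ new principal variables, such that the quadratic form $b'\xi c'$ is nondegenerate. Then $f$ changes by $b'\xi c'$ and by terms of order $\ge3$ which are at least quadratic in the new variables.
\item \emph{From $(r,k,n)$ to $(r,k+1,n+1)$, raising $d$ by any $l$ with $0\le l\le2r$.} Append a column $b'$ to $b$ and a row $c'$ to $c$, both linear in $l$ new principal variables, such that $c'b'$ is nondegenerate. Replace $\xi$, $e_0$ and $e$ by
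\[
\xi\oplus1,\qquad e_0\oplus0,\qquad\begin{pmatrix}e-e'e_0&*\\ *&e'\end{pmatrix},
\]
where $e'$ and the entries $*$ are new auxiliary variables. Then $f$ changes by $c'(\one-a)^{-1}b'$.
\item \emph{Raising $d$ by one, with a new quadratic variable $v$.} Replace $e$ by $e-v^2e_0$. This adds $v^2$ to $f$.
\end{enumerate}

Call a model \emph{spanning} if the linear part of $(b\xi,c)$ is injective on the space of principal variables. Adding $v\cdot(b_0,c_0)$ to $(b,c)$, for constant $b_0,c_0$ and a new principal variable $v$, changes $f$ into
\begin{equation}\label{eq:vary}
f+v\,(\ell+\alpha v+O(2)).
\end{equation}
Here $\alpha\in\CC$, and $\ell$ is the linear part of $\tr(\xi(c_0b+cb_0))$ in the principal variables. In a spanning model every linear form $\ell$ can be obtained in this way. This gives the last two of the following operations, none of which changes the format.

\begin{enumerate}[(C1)]
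\item \emph{From class $Q_{10}$ or $U_{12}$ to class $E_6$, lowering $d$ by one.} Set $z=0$.
\item \emph{From class $Q_{10}$ or $U_{12}$ to class $E_6$, raising $d$ by one.} In a spanning model, use (\ref{eq:vary}) with $\ell=z$, and give $z$ and $v$ the weight $\frac12$. The terms of weight $\le1$ which involve $z$ or $v$ are then $v(z+\alpha v+\beta y^2)$ for some $\beta\in\CC$. Take the second factor as a coordinate in place of $z$.
\item \emph{From class $E_6$ to class $Q_{10}$, raising $d$ by one, with a new quadratic variable $z$.} In a spanning model, use (\ref{eq:vary}) with $\ell=y$ and substitute $v=z^2$.
\end{enumerate}

The models (M1)--(M5) are spanning and have no quadratic variables. These two properties together are preserved by (S1)--(S3), (C1) and (C2). This is clear for (S1) and (C1). In the other cases, the kernel of the new linear map lies in the radical of the quadratic part $\tr(\xi cb)$ of $f$, and this radical is contained in the space of the old variables.

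\begin{proposition}\label{prp:models}
Assume (\ref{eq:range}), and $d\ge3$ if $m=n=3$. Then there is a model of format $(r,k,n)$ and dimension $d$ with at most $\kappa$ quadratic variables. It can be chosen of class $Q_{10}$ or $U_{12}$ if $d$ is even, and of class $E_6$, $Q_{10}$ or $U_{12}$ if $d$ is odd.
\end{proposition}

\begin{proof}
Let $m\ge4$. For $m=n=4$, the models (M1)--(M3) cover all $d$ with $2\le d\le2g-4$. The operations (S2) and (S3) raise $2g$ by $2k$ and $2r$, respectively. Together with (S1), they therefore give spanning models of class $Q_{10}$ or $U_{12}$ for all formats with $m\geq 4$ and all $2\le d\le2g-4$. Then (C1) and (C2) give models of class $E_6$ for $d=1$ and $d=2g-3$.

If $m=3<n$, then $2g-3=1$, and this dimension is covered by (M4), (M5) and (S1). No quadratic variables have been used so far. In both cases, (C3) and (S4) give models of class $Q_{10}$ for every $d>2g-3$, with $d-2g+3\le\kappa$ quadratic variables.

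If $m=2$, then (\ref{eq:range}) reads $d+1\le\kappa$. From (M6), the operations (C1), (S4) and (S1) give models for all $d\ge1$ with $d+1$ quadratic variables. Only the one with $d=1$ is of class $E_6$. Applying (S2) or (S3) with $l=2$ to these models for $n=2$ settles the case $m=n=3$, $d\ge3$.
\end{proof}

\subsection{Transfer of vanishing cycles}

\begin{proposition}\label{prp:transfer}
Let $P$ be a model of format $(r,k,n)$ and dimension $d$ with at most $\kappa$ quadratic variables, whose function $f$ has an isolated critical point. Let $S$ be the intersection matrix of a distinguished basis of $f$. Then $\Delta$ contains cycles with intersection matrix $S$.
\end{proposition}

\begin{proof}
Choose coordinates $(x',x'')$ on $\CC^p$ such that $\ker d_0A=\{x'=0\}$. Give the variables $x'$ the weight $2$ and the variables $x''$ the weight $1$. Let $\mathcal P\subset\TT$ be the space of matrices of weighted degree $\le2$. After renaming its variables, $P$ lies in $\mathcal P$. For $R\in\mathcal P$ let $Z(R)\subset\CC^p\times G$ be the Tjurina transform of $R$ over all of $\CC^p$.

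We say that $R$ \emph{carries} $S$ if the pencil $Z(R+ue_0)$, $u\in\CC$, contains thimbles of nondegenerate critical points, over paths with a common base point, whose boundaries have intersection matrix $S$. A thimble is compact, and the pencil is submersive along it except at the center. Therefore such a configuration survives all perturbations of the matrix which are small on a large compact set. The matrices $P-\ell e_0$, for small general linear forms $\ell$ in the principal variables, realize Morsifications $f+\ell$ and hence carry $S$. So $S$ is carried on a nonempty Euclidean open subset of $\mathcal P$.

There is a dense Zariski open set $\mathcal P^\circ\subset\mathcal P$ over which the $Z(R)$ form a differentiable fiber bundle. There is also a dense Zariski open set $\mathcal U\subset\mathcal P$ over which two families of finite sets form covering spaces: the sets $\{u:R+ue_0\notin\mathcal P^\circ\}$, and the sets of nondegenerate critical points of the pencils. Some member of $\mathcal U$ carries $S$, and we may assume that its vanishing paths meet the first finite set only in their end points. As $R$ moves along a path in $\mathcal U$, the vanishing paths can be dragged along by an isotopy of $\CC$. The vanishing cycles then vary continuously in a fiber bundle, so their intersection numbers remain constant. Since $\mathcal U$ is connected, every $R\in\mathcal U$ carries $S$.

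The germ $A$ has weighted order at least $2$. Let $A^{\mathrm{in}}$ be its part of weighted degree $2$. Choose $R\in\mathcal U$ whose part $R^{\mathrm{in}}$ of weighted degree $2$ is so close to $A^{\mathrm{in}}$ that $R^{\mathrm{in}}-A^{\mathrm{in}}$ lies in the interior of $T$. For $\lambda>0$ put
\[
t(\lambda,u)=\lambda^2R(\lambda^{-2}x',\lambda^{-1}x'')+\lambda^2ue_0-A^{\mathrm{in}} .
\]
As $\lambda\to0$, we have $t(\lambda,u)\to R^{\mathrm{in}}-A^{\mathrm{in}}$ and
\[
\lambda^{-2}A_{t(\lambda,u)}(\lambda^2x',\lambda x'')\to R(x',x'')+ue_0,
\]
uniformly on compact sets. For small $\lambda$, the configuration of thimbles thus appears in the family $\mathcal Y\to T$. A small displacement moves the paths off $\mathcal D$, except for their end points, which remain critical values of the respective double points.
\end{proof}

\section{Consequences for determinantal smoothings}

\subsection{Proof of Theorem \ref{thm:inv}}

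The exact sequence in (1) is dual to Proposition \ref{prp:conn}, and (2) is contained in Proposition \ref{prp:comp}.

We turn to (3). The classes from $G$ are invariant, so only the degree $d$ has to be examined. By the Picard--Lefschetz formula, a class in $H^d(Y)=\Hom(H_d(Y),\ZZ)$ is invariant if and only if it vanishes on every $\delta\in\Delta$ outside the radical of $H_d(Y)$. For even $d$ we have $\langle\delta,\delta\rangle=\pm2$. The invariants are then the annihilator of $V$, which is $H^d(G)$.

Let $d$ be odd, so that $V=H_d(Y)$. If $\Sigma_i$ is nodal, then $\Delta_i$ consists of one cycle up to sign, and this cycle lies in the radical by Proposition \ref{prp:comp}.

If $\Sigma_i$ is not nodal, we claim that $\Delta_i$ does not meet the radical. It suffices to find two of its elements with nonzero product. Lemma \ref{lem:cusp} provides them unless $n=m$ and $d\le2k-3$. In the remaining case $d\le2g-3$, so $\Sigma$ is connected. Propositions \ref{prp:models} and \ref{prp:transfer} then apply, except when $m=n=3$, $k=2$ and $d=1$. There we use the model (M7) instead. This proves the claim.

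The invariants in degree $d$ are therefore $\Hom(V/V',\ZZ)$, where $V'$ is spanned by the non-nodal $\Delta_i$. By Proposition \ref{prp:conn} there is an exact sequence
\[
H_{d+1}(G)\to H_{d+1}(\mathcal Y,Y)\to V\to0
\]
whose middle term is generated by the thimbles $\tau_i$.

Since $\varphi_0$ is general, near the $l$-th double point of $Y_0$ there are coordinates $(z,w)\in\CC^{d+1}\times T'$ on $\mathcal Y$ with
\[
F(z,w)=(z_0^2+\dots+z_d^2+\psi(w),\,w).
\]
So each double point contributes exactly one thimble, and we number these $\tau_1,\dots,\tau_\nu$. The submanifold $L_l=\{z\in\sqrt{-1}\,\RR^{d+1}\}\subset\mathcal Y$ lies in the Milnor ball of this point, has its boundary over $\partial T$, and misses $Y$. Intersection with $L_l$ is a linear form on $H_{d+1}(\mathcal Y,Y)$ which takes the value $\pm1$ on $\tau_l$ and $0$ on all other $\tau_i$. Consequently
\[
V/V'\cong\operatorname{coker}\big(H_{d+1}(G)\to\ZZ^\nu\big),
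\]
where the map is given by intersection with $L_1,\dots,L_\nu$.

The manifold $G\subset Y_0$ passes through every double point, and its tangent space there is isotropic for $\sum z_i^2$. Hence $\nu=0$ if $d+1<2g$. If $d+1>2g$, then $H_{d+1}(G)=0$. If $d+1=2g$, then $G$ meets each $L_l$ only at $z=0$. The intersection is transverse, because an isotropic subspace contains no purely imaginary vector other than $0$. So $[G]$ maps to $(\pm1,\dots,\pm1)$. This proves (3).

It remains to decide when $V=0$. If $\Sigma=\emptyset$, there are no vanishing cycles. Suppose that $\Sigma\ne\emptyset$ and $V=0$. By the above, $d=2g-1$ and $C_0$ is a single nodal point. Then $p=\dim\PP(\mathcal E^\vee)$, and $C_0\subset\PP(\mathcal E^\vee)$ is the zero scheme of $p$ sections of $\OO(1)$. Let $J$ be their Jacobian matrix at this point. The Hessian of $\tr(\xi A(x))$ has the form $\left(\begin{smallmatrix}*&J\\J^T&0\end{smallmatrix}\right)$, so $J$ is invertible and $C_0$ is reduced. The variety of matrices of rank $\le k$ would thus have degree one. This is impossible, since it is not a linear space for $0<k<m$. \qed

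\subsection{Proof of Theorem \ref{thm:mon}}

By Propositions \ref{prp:conn} and \ref{prp:comp}, $\Delta$ generates $V$ and is a single orbit up to sign. By Propositions \ref{prp:models} and \ref{prp:transfer}, there is a form preserving map from the Milnor lattice of a singularity $f$ to $V$ which takes a distinguished basis into $\Delta$. Here $f$ is of type $Q_{10}$ or $U_{12}$, or possibly of type $E_6$ if $d$ is odd. As $\Delta$ is stable under its own Picard--Lefschetz transformations, all vanishing cycles of $f$ are taken into $\Delta$.

In particular, there are $\delta,\delta'\in\Delta$ with $\langle\delta,\delta'\rangle=1$. The group generated by their transformations takes $\delta$ to $-\delta$. So $\Delta$ is a single orbit and $(V,\Delta)$ is a vanishing lattice.

For even $d$ this vanishing lattice is complete, and Theorem \ref{thm:ebe} gives the result. For odd $d$, note that $Q_{10}$ and $U_{12}$ deform to $E_6$ by adding a small multiple of $z^2$. Hence $\Delta$ contains an $E_6$-diagram. We conclude by Theorem \ref{thm:jan} and Proposition \ref{prp:wu}. \qed

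\begin{remark}\label{rem:sharp}
Let $m\ge3$ and let $A$ be a general linear map with $p=k(n+r)-2$, so that $d=2g-2$. We show that $V$ is semidefinite.

The manifold $Y$ is a domain in the smooth projective variety $\overline Y\subset\PP^p\times G$ defined by $A(x)+x_0\varphi_0$. This variety is the projectivized kernel of a general map $\OO^{p+1}\to\mathcal E$ on $G$, and $p+1=\rank\mathcal E+g-1$. So $\overline Y\to G$ is a projective bundle with fiber $\PP^{g-2}$, except for finitely many fibers $\PP^{g-1}$. By additivity of the Hodge--Deligne polynomial, $h^{i,l}(\overline Y)=0$ for $i\ne l$.

Vanishing spheres are null-homotopic in $\PP^p\times G$, so their classes in $\overline Y$ are primitive. By the Hodge--Riemann relations, the form on $V$ is semidefinite. In particular $V$ contains no hyperbolic plane.
\end{remark}

\subsection{Proof of Theorem \ref{thm:diff}}

By Proposition \ref{prp:conn}, $Y$ and $\partial Y$ are simply connected and $H_\bullet(Y)$ is free. By Smale's theorem \cite[Section 6]{Sma}, $Y$ then has a handle decomposition with exactly $b_i(Y)$ handles of index $i$. The cores of the $d$-handles give a basis $e_1,\dots,e_b$ of $H_d(Y)$. Moreover,
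\[
\Pi=\ker\big(\pi_d(Y)\to\pi_d(G)\big)=\ker\big(\pi_d(Y)\to\pi_d(Y')\big)
\]
is generated by the spheres $\delta_i$, and so it maps onto $V$. The same statements hold for $\tilde Y$.

\medskip
\noindent\emph{Step 1: double points in odd dimensions.} Let $d$ be odd. Call an immersed $d$-sphere \emph{admissible} if its normal bundle is trivial and its homotopy class lies in $\Pi$. Its number of double points modulo $2$ is a regular homotopy invariant. Under connected sum, this number is a quadratic refinement of the intersection form.

Both a vanishing sphere and Whitney's sphere with one double point in $\RR^{2d}$ have normal bundle $TS^d$. The class of this bundle in $\pi_{d-1}(SO(d))$ is trivial for $d=3,7$ and has order two otherwise. The connected sum of $\delta_i$ with a Whitney sphere is therefore admissible, with one double point. It follows that $\sum a_i\delta_i\in\Pi$ is represented by an admissible sphere whose number of double points is given modulo $2$ by (\ref{eq:qhat}). We distinguish two cases.

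\begin{enumerate}[(A)]
\item If $d=3,7$ or $\Wu_{d+1}\ne0$, there is a null-homologous admissible sphere with an odd number of double points. In the first case take the Whitney sphere. In the second use Proposition \ref{prp:wu}.
\item Otherwise, every admissible sphere of homology class $v$ has $q(v)$ double points modulo $2$. Indeed, homotopic immersions differ, up to regular homotopy, by sums with Whitney spheres. If both normal bundles are trivial, the number of these summands is even.
\end{enumerate}

Condition (i) is clearly necessary, and (B) shows that (ii) is necessary. Now assume (i) and (ii), with $d$ of either parity.

\medskip
\noindent\emph{Step 2: a homotopy equivalence.} The space $Y$ is homotopy equivalent to a $d$-dimensional complex and $\tilde\gamma$ is $d$-connected. So there is a map $h\colon Y\to\tilde Y$ with $\tilde\gamma h\simeq\gamma$. By (i), $\theta-h_*$ takes values in $\tilde V$. Altering $h$ on the $d$-cells by elements of $\tilde\Pi$, we achieve $h_*=\theta$ and keep $\tilde\gamma h\simeq\gamma$. In degrees below $d$ both homologies are that of $G$. Hence $h$ is a homotopy equivalence, by Whitehead's theorem.

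\medskip
\noindent\emph{Step 3: an immersion.} Both $TY$ and $h^*T\tilde Y$ are stably isomorphic to $\gamma^*(TG-\mathcal E)$. Their real rank $2d$ exceeds $d$, so they are isomorphic as oriented bundles. On a manifold without closed components, a map covered by an isomorphism of tangent bundles is homotopic to an immersion \cite{Phi}. We may thus assume that $h$ is an orientation preserving immersion into the interior of $\tilde Y$.

By general position, and after shrinking the handles towards their cores, $h$ is injective except that the $d$-handles cross at finitely many transverse double points of their cores. For $i\ne l$, let $\lambda_{il}$ be the signed number of double points between the cores $i$ and $l$. Let $\mu_i$ be the number of double points of the $i$-th core, counted with signs for even $d$ and modulo $2$ for odd $d$. Counting intersections of cycles before and after applying $h$ gives
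\[
\lambda_{il}=\langle\theta e_i,\theta e_l\rangle-\langle e_i,e_l\rangle=0 .
\]
For even $d$ it gives $2\mu_i=0$ in the same way.

Let $d$ be odd. In case (A) we make $\mu_i$ vanish by taking, if necessary, the connected sum of the $i$-th framed core with the sphere provided there. This changes neither $h_*$ nor the homotopy class of $\tilde\gamma h$. In case (B), represent $e_i$ by an admissible sphere in $Y$ which meets the $d$-handles in parallel copies of their cores. The number of copies is odd for the $i$-th handle and even for the others. Its image under $h$ is admissible and has, modulo $2$, exactly $\mu_i$ additional double points. So $\mu_i=\tilde q(\theta e_i)-q(e_i)=0$ by (ii).

\medskip
\noindent\emph{Step 4: a diffeomorphism.} The manifold $\tilde Y$ is simply connected of dimension $2d\ge6$, and all $\lambda_{il}$ and $\mu_i$ vanish. The Whitney trick therefore removes the double points, and $h$ becomes an embedding. The closure of $\tilde Y\setminus h(Y)$ is a simply connected $h$-cobordism of dimension $\ge6$, hence a product \cite{Sma}. Thus $h$ is homotopic to a diffeomorphism. \qed

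\subsection{Proof of Corollary \ref{cor:cm2}}

Here $k=1$, $n=m+1$, $G=\PP^{m-1}$, $\mathcal Q=\OO(1)$ and $p=d+2$. The virtual bundle $TG-\mathcal E$ is stably $-\OO(1)$. Thus $K=\gamma^*c_1(\OO(1))$ and $\Wu_2\ne0$. Since $k(n+r)=2m$, condition (\ref{eq:rank}) holds as soon as $d+2\le2m-3$. Now (1) and (2) follow from Theorems \ref{thm:inv} and \ref{thm:mon}.

For (3), let $M$ and $\tilde M$ be smoothings of threefolds of types $m\le\tilde m$ with isomorphic intersection forms. Compose $\gamma$ with a linear embedding $\PP^{m-1}\subset\PP^{\tilde m-1}$. The composite is still $3$-connected, and it pulls $-\OO(1)$ back to the stable tangent bundle of $M$. Steps 2 to 4 of the previous proof, in case (A), apply without change. \qed

\end{document}
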